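# The Optimal Order of the Capacity Gap of Downlink NOMA without SIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu's thesis bounds the gap between the Gaussian broadcast capacity region and the rates of superimposed $n$-dimensional lattice constellations under single-user decoding. The bound exceeds 2 bits for every base lattice. We prove that the best universal gap of such superposition schemes is of exact order $n^{-1/2}$. For any number of users, finite constellations come within $\min\{1,8/\sqrt n\}$ bits of every point of the capacity region, without time sharing. Conversely, no choice of input distributions, shaping lattice and time sharing improves this order. We also lower the bound for every fixed base lattice, and extend the achievability results to slow fading with arbitrary outage probabilities.

## 1 Introduction

Downlink non-orthogonal multiple access (NOMA) serves several users with one superimposed signal. With Gaussian codebooks and successive interference cancellation (SIC), it attains the capacity region [5], [6]. However, SIC requires a receiver to decode other users' codewords. This has motivated schemes in which each receiver treats the other signals as noise.

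Shieh and Huang [3] showed that pulse amplitude modulation (PAM) then loses only a constant number of bits. Qiu, Huang, Shieh and Yuan extended their scheme to any $n$-dimensional base lattice $\Lambda$. In bits per real dimension, their gaps [1, Proposition 5.1], [2] satisfy
$$\Delta_1<1+\tfrac12\log_2(5g),\qquad \Delta_k<1+\tfrac12\log_2(6g)\quad(k\ge2), \tag{1}$$
where $g=2\pi e\,\psi(\Lambda)\ge1$ and $\psi$ is the normalized second moment. Even as $g\to1$, these bounds are 2.16 and 2.29 bits. For two users and PAM, Shao and Qiu [4] recently obtained gaps of $(1.188,1.175)$ bits at particular operating points, and $(2.960,4.160)$ bits between them by time sharing.

Smaller gaps are known for a different kind of transmitter, which precodes each user against the signals of others. Lattice precoding loses at most the shaping loss $\frac12\log_2 g$ [8], and dirty paper coding with probabilistic shaping attains capacity [9]. The best lattices have shaping loss $O(\log n/n)$ [10]. It is therefore natural to ask whether (1) can be reduced to the shaping loss without precoding. We show that it cannot, and we determine the correct order.

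### 1.1 Main Contributions

- We achieve a gap of $\min\{1,8/\sqrt n\}$ bits with uniform inputs on fixed finite constellations. For a fixed channel, a back-off of order $n^{-1/2}$ is familiar from finite-blocklength superposition coding; see [7]. Our bound is uniform in the number of users and in all channel parameters, although the signals are simply added and no common randomness is used.
- We prove a lower bound of the same order for all input distributions, with or without the final modulo operation of [1]. Finite-blocklength converses do not give this, since the outer codes may be arbitrarily long.
- We improve (1) for every base lattice. For PAM, the gap becomes 1 bit without time sharing and 0.64 bit with it, for any number of users.
- For slow fading, we remove the restrictions on the fading law and the outage probabilities in [1, Proposition 6.2].

## 2 System Model

The base station sends $X\in\mathbb R^n$ with $\mathbb E\|X\|^2\le nP$. User $k$ receives
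$$Y_k=X+Z_k,\qquad Z_k\sim\mathcal N(0,N_kI_n),\qquad 0<N_1\le\dots\le N_K .$$
A power split consists of numbers $P_k\ge0$ with sum $P$. Put $S_k=P_1+\dots+P_k$ and $S_0=0$. The capacity region consists of the rate tuples dominated, for some power split, by
$$C_k=\frac12\log\frac{S_k+N_k}{S_{k-1}+N_k},\qquad k=1,\dots,K. \tag{2}$$

For a lattice $\Lambda$, let $Q_\Lambda$ be its nearest-point quantizer, $[x]_\Lambda=x-Q_\Lambda(x)$, and $\mathcal V(\Lambda)$ its Voronoi region. Its second moment per dimension is $\sigma^2(\Lambda)=\psi(\Lambda)\mathrm{Vol}(\Lambda)^{2/n}$.

**Definition 1.** An $n$-dimensional *superposition scheme* sends
$$X=[X_1+\dots+X_K]_{\Lambda_s},$$
where the $X_k$ are independent. Here $\Lambda_s$ is either a lattice or $\{0\}$; in the latter case no reduction takes place. With *time sharing*, the $X_k$ are independent given a variable $T$ known to all terminals, and $\Lambda_s$ stays fixed. The rate of user $k$ without SIC is
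$$R_k=\tfrac1n I(X_k;Y_k|T).$$

This rate is achieved by an outer code of user $k$ alone. Scalings and dithers can be absorbed into the $X_k$, so Definition 1 includes the schemes of [1]–[4].

Results are stated in bits and proved in nats. We write $\theta=n^{-1/2}$, and $\phi_v$ for the density of $\mathcal N(0,vI_n)$.

## 3 Proposed Downlink NOMA Schemes without SIC

Fix a channel and a power split. Users with $P_k=0$ have $C_k=0$ and are deleted.

### 3.1 A Scheme Based on Lattice Partitions

As in [1], take scaled copies $\Lambda_0\supseteq\dots\supseteq\Lambda_K=\Lambda_s$ of $\Lambda$. Let $\Lambda_k=L_k\Lambda_{k-1}$ for positive integers $L_k$, chosen in Section 4.1. Put $s_k=\sigma^2(\Lambda_k)$, with $s_K=P$.

If $L_k=1$, let $X_k=0$. Otherwise let $X_k$ be uniform on $\{[\lambda+d_k]_{\Lambda_k}:\lambda\in\Lambda_{k-1}\}$. Averaged over $d_k$ uniform on $\mathcal V(\Lambda_k)$, the energy of this constellation is $ns_k$. We fix a $d_k$ for which it is at most $ns_k$.

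The sum of the $X_k$ is uniform on a translate of a complete set of coset representatives of $\Lambda_0/\Lambda_K$. By the same averaging, one further fixed dither gives $\mathbb E\|X\|^2\le nP$.

For $\Lambda=\mathbb Z^n$, we use centered $L_k$-PAM in each coordinate. Then $X_k$ has variance $s_k-s_{k-1}$ per dimension, and no modulo operation is needed.

### 3.2 A Scheme with Gaussian-Shaped Constellations

Let $n>64$. We design for the larger noise variances
$$N_k'=(1+\theta)N_k+\theta S_{k-1},$$
which are nondecreasing in $k$. Let $C_k'$ be (2) with $N_k'$ in place of $N_k$. Since $S_{k-1}+N'_k=(1+\theta)(S_{k-1}+N_k)$, we have $C_k'\ge C_k-\theta/2$.

Users with $C'_k<5\theta$ send zero. Delete them, relabel the rest, and recompute $S_k$ and $C'_k$ with $N'_k$ unchanged. This does not decrease any $C'_k$, so the remaining users satisfy
$$C_k'\ge5\theta,\qquad N_k'\ge\theta S_{k-1},\qquad S_k\ge e^{10\theta}S_{k-1}. \tag{3}$$

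The constellation $\mathcal C_k$ consists of
$$M_k=\big\lceil e^{nC_k'-2\sqrt n}\big\rceil\ge e^{3\sqrt n}$$
independent $\mathcal N(0,P_kI_n)$ points. The signal $X_k$ is the point selected by a uniform index $V_k$. Section 4.2 fixes one realization of the constellations. They are then centered, scaled by $(1+\theta)^{-1/2}$ and added.

## 4 Analysis of the Gaps to the Capacity Region

Our main result is the following.

**Proposition 1.** Let $n\ge1$ and $K\ge2$.

(a) For every channel and power split, there is a superposition scheme with
$$C_k-R_k<\min\{1,\ 8/\sqrt n\}\ \text{ bits}\qquad\text{for all }k.$$
It uses neither time sharing nor a modulo operation. Each $X_k$ is uniform on a finite subset of a scaled translate of any prescribed lattice.

(b) There are a channel and a power split for which every superposition scheme, with or without time sharing, has
$$\max_k\,(C_k-R_k)>10^{-10}/\sqrt n\ \text{ bits}.$$

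For constellations that are complete sets of coset representatives, we have the following explicit bounds.

**Proposition 2.** Let $\Lambda$ be any base lattice and $g=2\pi e\,\psi(\Lambda)$. For every $K$, channel and power split, the scheme of Section 3.1 attains the following gaps for all users.

(a) Without time sharing, $C_k-R_k\le\frac12\log_2\max\{4,3g\}$. For $\Lambda=\mathbb Z^n$, the gap is less than 1 bit.

(b) With time sharing, and with all $L_k$ powers of two, $C_k-R_k\le\frac12\log_2\max\{1+g,\,1.69g\}+\varepsilon$ for any $\varepsilon>0$.

| $\Lambda$ | Bound (1), $k\ge2$ | Proposition 2(a) | Proposition 2(b) |
|---|---|---|---|
| $\mathbb Z^n$ | 2.547 | 1 | 0.639 |
| $A_2$ | 2.519 | 1.020 | 0.623 |
| $D_4$ | 2.486 | 1 | 0.604 |
| $E_8$ | 2.439 | 1 | 0.577 |

**Remark 1.** By Proposition 1(b), the universal gap is positive in every dimension. For large $n$ it exceeds the best shaping loss by an unbounded factor, so superposition cannot match lattice precoding.

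**Remark 2.** We have not optimized the constants in Proposition 1. The constellations of Section 3.2 are not explicit, and we give no efficient demapper for them. They also depend on the exact noise levels. The scheme of Proposition 2 needs only the power split and a lower bound on $N_1$.

### 4.1 Proof of Proposition 2

Let receiver $k$ remove the dithers, add an independent $U$ uniform on $\mathcal V(\Lambda_0)$, and reduce modulo $\Lambda_k$. Adding $U$ is the device of Ozarow and Wyner [11], also used in [1].

The reduction removes users $k+1,\dots,K$ and the transmitter's modulo operation. The result is uniform on $\mathbb R^n/\Lambda_k$, so
$$nR_k\ge\ln\mathrm{Vol}(\Lambda_k)-h(U+X_1+\dots+X_{k-1}+Z_k).$$
Distinct values among $s_0,\dots,s_{k-1}$ differ by factors of at least 4. Hence $U+X_1+\dots+X_{k-1}$ has variance at most $\kappa s_{k-1}$ per dimension, with $\kappa=4/3$. For PAM we may take $\kappa=1$. The Gaussian entropy bound gives
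$$e^{2R_k}\ge\frac{s_k}{g(\kappa s_{k-1}+N_k)}. \tag{4}$$

(a) For $k=K,\dots,2$, choose $L_k=\lfloor\sqrt{s_k/S_{k-1}}\rfloor$. By downward induction, $L_k\ge1$ and $s_k\ge S_k$ for all $k\ge1$. Choose $L_1\ge2$ so large that $\kappa s_0\le N_1/4$.

If $L_k=1$, then $S_k<4S_{k-1}$, so $C_k$ is less than 1 bit. If $L_k\ge2$ and $k\ge2$, then $s_{k-1}\le\frac94S_{k-1}$. Thus whenever $L_k\ge2$, (4) and $R_k\ge0$ give
$$S_k+N_k\le e^{2R_k}\Big[g\big(\tfrac94\kappa S_{k-1}+\tfrac54N_k\big)+N_k\Big]\le\tfrac94\kappa g\,e^{2R_k}(S_{k-1}+N_k).$$
The factor $\frac94\kappa g$ equals $3g$ in general. For PAM it equals $3\pi e/8<4$.

(b) Let $T$ be uniform on $[0,1)$, and set $s_k=P\,4^{\lfloor\log_4(S_k/P)+T\rfloor}$ for $k\ge1$. Let $s_0/P$ be a fixed, sufficiently small power of 4. Then
$$\mathbb E\ln s_k=\ln S_k,\qquad \mathbb E s_k\le S_k\max_{0\le x\le1}(1+3x)4^{-x}<1.264\,S_k .$$
Average the logarithm of (4) over $T$ and apply Jensen's inequality. For $k\ge2$ this gives
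$$S_k+N_k\le e^{2R_k}\big[1.69\,gS_{k-1}+(1+g)N_k\big].$$
For $k=1$ the bracket has the extra term $g\kappa s_0$, which is arbitrarily small. ∎

### 4.2 Proof of Proposition 1(a)

For $n\le64$, use Proposition 2(a) with $\mathbb Z^n$. For $n>64$, consider the unscaled constellations of Section 3.2 and noises $Z_k'\sim\mathcal N(0,N'_kI_n)$. The information measures below are functions of the constellations, and $\mathbb E$ and $\mathbb P$ refer to their random choice.

*1) Localization.* Fix $k$, and put $a=\max\{1,k-n\}$ and $b=\min\{K,k+n\}$. Define
$$Y'_k=X_1+\dots+X_K+Z_k',\qquad Y_{k,j}=X_a+\dots+X_j+Z'_k\quad(j\ge k).$$
Let $B=X_1+\dots+X_{a-1}$. By (3),
$$I(B;B+Z_k')\le \frac{nS_{a-1}}{2N_k'}\cdot2\le n^{3/2}e^{-10\sqrt n}<1,$$
provided each $\mathcal C_i$ has mean energy at most $2nP_i$. The choice made below ensures this. The chain rule gives
$$I(V_k;Y_k')\ge I(V_k;Y_{k,K})-I(B;B+Z'_k),$$
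$$I(V_k;Y_{k,j})\ge I(V_k;Y_{k,j-1})-H(V_j|Y_{k,j})\quad(j>k).$$
Under the same proviso, therefore,
$$I(V_k;Y'_k)\ge I(V_k;Y_{k,b})-\sum_{j>b}H(V_j|Y_{k,j})-1. \tag{5}$$

*2) Expected values.* Apply Lemma 1 of the Appendix to users $k,\dots,j$, with $W=X_a+\dots+X_{k-1}+Z'_k$. This vector is Gaussian when $\mathcal C_a,\dots,\mathcal C_{k-1}$ are not revealed, and revealing them only lowers conditional entropies. The hypotheses of the lemma hold by (3) and because $N_k'\le N_i'$ for $i\ge k$. We obtain
$$\mathbb E\,I(V_k;Y_{k,b})\ge\ln M_k-2\sqrt n,\qquad \mathbb E\,H(V_{k+d}|Y_{k,k+d})\le e^{-3d}\quad(d>n). \tag{6}$$

*3) Bad events.* For $n<d\le K-k$, let $E_{k,d}$ be the event $H(V_{k+d}|Y_{k,k+d})>e^{-d}$. Let $E_{k,n}$ be the event that
$$I(V_k;Y_{k,b})<\ln M_k-2.5\sqrt n$$
or that $\mathcal C_k$ has mean energy above $(1+\theta)nP_k$. We claim that $\mathbb P(E_{k,d})\le e^{-2d}$ for all $d\ge n$. For $d>n$ this follows from (6) and Markov's inequality.

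For $d=n$, write $I(V_k;Y_{k,b})=h(Y_{k,b})-h(Y_{k,b}-X_k)$, and move one point of some $\mathcal C_j$. Conditioning on the indicator that this point is sent lowers either entropy by at most $(1+\ln M_j)/M_j$. The conditional entropy does not depend on the position of the point, by translation invariance. The move thus changes the mutual information by at most $2(1+\ln M_j)/M_j$.

The squares of these bounds, over all points involved, sum to at most
$$4(2n+1)(1+3\sqrt n)^2e^{-3\sqrt n}<10^{-2}.$$
By McDiarmid's inequality [14], a downward deviation of $\sqrt n/2$ has probability at most $e^{-50n}$. By the chi-square tail bound, the energy condition fails with probability at most $e^{-nM_k\theta^2/8}=e^{-M_k/8}\le e^{-3n}$. This proves the claim.

*4) One realization for all users.* We use the Lovász local lemma [15]. It states that finitely many events can all be avoided with positive probability if there are $x_E\in[0,1)$ with
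$$\mathbb P(E)\le x_E\prod_{E'\sim E}(1-x_{E'}).$$
Here $E'\sim E$ means that the two events depend on a common one of the underlying independent variables.

The event $E_{k,d}$ depends only on the $\mathcal C_i$ with $|i-k|\le d$. Give it the weight $e^{-d}$. The weights of its neighbors sum to at most
$$\sum_{d'\ge n}(2d+2d'+1)e^{-d'}\le d/2.$$
The product is therefore at least $e^{-d}$, and the lemma applies.

Fix a realization with distinct points that avoids all bad events. By (5),
$$I(V_k;Y'_k)\ge\ln M_k-2.5\sqrt n-2\ge nC'_k-5\sqrt n .$$
After centering and scaling, the power is at most $P$. The rates do not decrease, because $N_k\le N'_k/(1+\theta)$. Every user, deleted or not, thus has a gap of at most $5.5\,\theta$ nats, which is less than $8\theta$ bits.

Finally, for every $n$, the rates are continuous in the finitely many constellation points and our bounds are strict. We may therefore move the points to a sufficiently fine copy of any prescribed lattice, then recenter and rescale. ∎

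### 4.3 Proof of Proposition 1(b)

We use two users whose noise variances differ by order $n^{-1/2}$. Near-optimal rates force a certain log-likelihood ratio to be small. They also force it to have a large derivative in a direction determined by $X_1$. These two properties are incompatible.

Put $\delta=10^{-7}\theta$ and $\lambda=n\delta/1000$. Take
$$N_1=1-\delta,\qquad N_2=\dots=N_K=1,\qquad P_1=3,\qquad P_2=P-3,$$
where $P\ge10^4$ will be chosen depending only on $n$. Suppose, for a contradiction, that $nR_k\ge nC_k-\lambda$ for $k=1,2$.

We may append $X_3,\dots,X_K$ to $T$ and add their sum to $X_2$. By conditional independence, this does not decrease $R_1$ or $R_2$. So assume $K=2$.

*1) Entropies.* Let $Z(t)\sim\mathcal N(0,tI_n)$ and define
$$Y(t)=X+Z(t),\qquad f(t)=h(Y(t)|X_2,T),\qquad \mathcal H(t)=\tfrac n2\ln(2\pi et).$$
Write $Z=Z(1)$, $Y=Y(1)$ and $D=\mathcal H(P+1)-h(Y|T)\ge0$. We have $nR_1\le f(1-\delta)-\mathcal H(1-\delta)$ and $nR_2=h(Y|T)-f(1)$. Hence
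$$f(1-\delta)\ge\mathcal H(4-\delta)-\lambda,\qquad f(1)+D\le\mathcal H(4)+\lambda. \tag{7}$$
Since $\mathcal H(4)-\mathcal H(4-\delta)\le0.126\,n\delta$, it follows that
$$[f(1)-f(1-\delta)]+D\le0.128\,n\delta. \tag{8}$$
Both terms on the left are nonnegative.

In particular, the divergence of $Y$ from $\mathcal N(0,(P+1)I_n)$ is at most $D\le n$. By Lemma 2 of the Appendix, we can fix $P$, independently of the scheme, so that
$$H(Q_{\Lambda_s}(Y(t)))\le\lambda\qquad\text{for }t\in\{1-\delta,1,2,3\}. \tag{9}$$
For $\Lambda_s=\{0\}$ this is trivial, and $P=10^4$ suffices.

Let $\bar Y(t)$ be the class of $Y(t)$ in the group $\mathbb G=\mathbb R^n/\Lambda_s$. On $\mathbb G$ we have $\bar Y(t)=X_1+X_2+Z(t)$. At the four times in (9), passing to $\bar Y(t)$ lowers any conditional entropy or mutual information by an amount between 0 and $\lambda$.

*2) Fisher information.* Let $\bar f(t)=h(\bar Y(t)|X_2,T)$. This is the conditional entropy of $X_1+Z(t)$ on $\mathbb G$ given $T$. Let $J(t)$ be the corresponding Fisher information, averaged over $T$. It is nonincreasing, and $\bar f'=J/2$ by de Bruijn's identity. From (8),
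$$J(1)\le2(0.128\,n\delta+\lambda)/\delta\le0.26\,n .$$
Together with (7), this gives $f(2)\le\mathcal H(4)+0.13n+2\lambda\le\mathcal H(5.2)$.

The conditional entropy power inequality [6] gives $e^{2f(3)/n}\ge e^{2f(2)/n}+2\pi e$. Therefore
$$J(2)\ge2\big(\bar f(3)-\bar f(2)\big)\ge n\ln(1+1/5.2)-2\lambda\ge0.175\,n .$$

Let $p_0,p_1,p_2,p$ be the densities on $\mathbb G$, given $T$, of $Z$, $X_1+Z$, $X_2+Z$ and $\bar Y$. Put $\rho_i=\nabla\ln p_i$. Each score $\rho_i$, evaluated at its own random variable, is a conditional expectation of $-Z$. Define
$$\mathbf b=\mathbb E[\rho_1(X_1+Z)\mid X_1,T].$$

We average scores as in the proofs of Fisher information inequalities [16]. Let $Z'$ be an independent copy of $Z$. The score of $X_1+Z+Z'$ is the conditional expectation of $\rho_1(X_1+Z)$ given this sum and $T$. By symmetry, it is also the conditional expectation of $\frac12[\rho_1(X_1+Z)+\rho_1(X_1+Z')]$. Thus $J(2)\le\frac12(J(1)+\mathbb E\|\mathbf b\|^2)$, and
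$$\mathbb E\|\mathbf b\|^2\ge0.09\,n,\qquad \mathbb E\|\mathbf b\|^4\le\mathbb E\|Z\|^4\le3n^2. \tag{10}$$

*3) A small log-likelihood ratio.* Let $\gamma(y)=\phi_{P+1}([y]_{\Lambda_s})$, a sub-probability density on $\mathbb G$. Define
$$\imath=\ln\frac{p_0(Z)\,p(\bar Y)}{p_1(X_1+Z)\,p_2(X_2+Z)},\qquad \jmath=\ln\frac{p(\bar Y)}{\gamma(\bar Y)},\qquad \Phi=\imath-\jmath .$$
Since $\|[Y]_{\Lambda_s}\|\le\|Y\|$, we have $\mathbb E\jmath\le D+\lambda\le0.13\,n\delta$. Also,
$$\mathbb E\imath=I(X_1;X_2|\bar Y,T)=I(X_1,X_2;\bar Y|T)-I(X_1;\bar Y|T)-I(X_2;\bar Y|T).$$

The entropy $h(Y(t)|T)$ is nondecreasing in $t$. The difference $h(Y(t)|X_1,T)-\mathcal H(t)=I(X_2;Y(t)|X_1,T)$ is nonincreasing. Hence
$$I(X_1;Y|T)\ge nR_1+\tfrac n2\ln(1-\delta)\ge\tfrac n2\ln(4-\delta)-\lambda .$$
Using (9) and the assumed bound on $R_2$, we get
$$\mathbb E\imath\le\tfrac n2\ln(P+1)-\tfrac n2\ln(4-\delta)-\tfrac n2\ln\tfrac{P+1}4+4\lambda\le0.13\,n\delta .$$

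A log-likelihood ratio $L$ with mean $d$ satisfies $\mathbb E|L|\le d+\sqrt{2d}$. Indeed, the mean of its negative part is at most the total variation distance, which is at most $\sqrt{d/2}$ by Pinsker's inequality. This also applies to $\jmath$, after completing $\gamma$ by an atom outside $\mathbb G$. Since $0.13\,n\delta=1.3\cdot10^{-8}\sqrt n$, we conclude that
$$\mathbb E|\Phi|\le4\cdot10^{-4}\sqrt n. \tag{11}$$

*4) A large derivative.* Given $(X_1,X_2,T)$, the function $\Phi$ is locally Lipschitz in $Z$. Almost everywhere,
$$\nabla\Phi=\rho_0(Z)-\rho_1(X_1+Z)-\rho_2(X_2+Z)-\frac{[Y]_{\Lambda_s}}{P+1}.$$
The $L^2$ norms of the four terms are at most $\sqrt n$, $0.51\sqrt n$, $\sqrt n$ and $0.01\sqrt n$. The Gaussian Poincaré inequality therefore gives
$$\mathbb E\,\mathrm{Var}(\Phi|X_1,X_2,T)\le9n .$$

Given $T$, the terms $\rho_0(Z)$ and $\rho_2(X_2+Z)$ have mean zero and are independent of $\mathbf b$. By (10),
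$$-\mathbb E\langle\nabla\Phi,\mathbf b\rangle\ge\mathbb E\|\mathbf b\|^2-0.01\sqrt{n\,\mathbb E\|\mathbf b\|^2}\ge0.08\,n. \tag{12}$$

Let $\xi=\langle Z,\mathbf b\rangle$. Given $(X_1,X_2,T)$, Gaussian integration by parts shows that $\langle\nabla\Phi,\mathbf b\rangle$ and $\Phi\xi$ have the same mean.

Let $\hat\xi$ be $\xi$ clipped to $[-\tau,\tau]$, where $\tau=60\sqrt n$. The remainder $\xi-\hat\xi$ has conditional mean zero, and $|\xi-\hat\xi|\le\xi^2/(4\tau)$. Moreover, $\mathbb E\xi^4=3\mathbb E\|\mathbf b\|^4\le9n^2$. By (11) and the Cauchy–Schwarz inequality,
$$|\mathbb E\langle\nabla\Phi,\mathbf b\rangle|\le\tau\,\mathbb E|\Phi|+3\sqrt n\cdot\frac{3n}{4\tau}\le0.024\,n+0.0375\,n .$$
This contradicts (12). Hence user 1 or user 2 has a gap above $\lambda/n=10^{-10}\theta$ nats, and so above $10^{-10}\theta$ bits. ∎

### 4.4 Extension to Slow Fading Channels

Let user $k$ have unit noise variance and a random power gain known only at its receiver. Let $F_k(\epsilon_k)>0$ be the $\epsilon_k$-quantile of this gain. The outage capacity region is (2) with $N_k=1/F_k(\epsilon_k)$, after ordering the users accordingly [12], [1, Theorem 6.1].

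**Corollary 1.** For any such fading laws and any outage probabilities $\epsilon_k\in(0,1)$, the gaps of Propositions 1(a) and 2 hold with respect to the outage capacity region.

*Proof:* Design the scheme for $N_k=1/F_k(\epsilon_k)$. By data processing, $I(X_k;Y_k|T)$ is nondecreasing in the gain. It can fall below its design value only if the gain is below $F_k(\epsilon_k)$, which has probability at most $\epsilon_k$. ∎

By comparison, [1, Proposition 6.2] assumes Rayleigh fading and $\epsilon_k<0.6321$. Its bound for $1<k<K$ also diverges as $\epsilon_k\to0$.

## 5 Summary

We have shown that the universal capacity gap of $n$-dimensional superposition without SIC is $\Theta(n^{-1/2})$, uniformly in the number of users. The constant terms in (1) can thus be removed by a suitable choice of constellations, but the gap cannot be brought down to the shaping loss. The best constant in front of $n^{-1/2}$ is not determined here. Neither is the optimal order for arbitrary joint mappings, such as lattice precoding.

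## Appendix: Two Useful Lemmas

### A.1 Equivocation of Superimposed Random Constellations

**Lemma 1.** Let $n\ge64$ and $v_0>0$. For $i=1,\dots,m$, put $v_i=v_{i-1}+P_i$ and $c_i=\frac12\ln(v_i/v_{i-1})$. Assume
$$c_i\ge5\theta,\qquad M_i-1\le e^{nc_i-2\sqrt n}.$$
Let $\mathcal C=(\mathcal C_1,\dots,\mathcal C_m)$, where $\mathcal C_i$ has $M_i$ independent $\mathcal N(0,P_iI_n)$ points. Let $X_i$ be selected from $\mathcal C_i$ by a uniform index $V_i$, and let $Y=X_1+\dots+X_m+W$ with $W\sim\mathcal N(0,v_0I_n)$. All these choices are independent. Then
$$H(V_1,\dots,V_m|Y,\mathcal C)\le2\sqrt n,\qquad\text{and}\qquad H(V_m|Y,\mathcal C)\le e^{-3m}\ \text{ if }m\ge n .$$

*Proof:* *1) Error sets.* For $A\subseteq\{1,\dots,m\}$, let
$$u_A=v_0+\sum_{i\in A}P_i,\qquad \nu_A=\frac12\ln\frac{u_A}{v_0}-\sum_{i\in A}c_i,\qquad \omega_A=2|A|+\sqrt n\,\nu_A .$$
Let $G$ be the standard Gaussian matrix with columns $G_0=W/\sqrt{v_0}$ and $G_i=X_i/\sqrt{P_i}$. Let $a_A$ be the unit vector with entry $\sqrt{v_0/u_A}$ at $0$, entry $\sqrt{P_i/u_A}$ at each $i\in A$, and zeros elsewhere.

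As in random coding for the multiple access channel, consider the index tuples that differ from the transmitted one exactly on $A$. Sum their likelihood ratios to the transmitted tuple, and average over the points that were not sent. The result is
$$\Gamma_A=\prod_{i\in A}(M_i-1)\,\frac{\phi_{u_A}(W+\sum_{i\in A}X_i)}{\phi_{v_0}(W)}\le\exp\Big(-\sqrt n\,\omega_A+\tfrac12\|G_0\|^2-\tfrac12\|Ga_A\|^2\Big).$$
Jensen's inequality gives
$$H(V_1,\dots,V_m|Y,\mathcal C)\le\mathbb E\ln\sum_A\Gamma_A,\qquad H(V_m|Y,\mathcal C)\le\mathbb E\ln\Big(1+\sum_{A\ni m}\Gamma_A\Big). \tag{13}$$

*2) The penalties $\omega_A$.* Put $q_i=P_i/v_i=1-e^{-2c_i}$. Then $4\theta\le q_i\le\min\{1,2c_i\}$, since $8\theta\le1$. For $i\in A$, let
$$r_i=\frac{P_i}{u_{A\cap\{1,\dots,i\}}}\ge q_i,\qquad \nu_{A,i}=\frac12\ln\frac{1-q_i}{1-r_i}\ge\frac{r_i-q_i}2 .$$
Then $\nu_A=\sum_{i\in A}\nu_{A,i}\ge0$. With $\omega_{A,i}=2+\sqrt n\,\nu_{A,i}$, we have
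$$\omega_A=\sum_{i\in A}\omega_{A,i},\qquad r_i\le q_i+2\nu_{A,i}\le\tfrac12q_i\,\omega_{A,i}. \tag{14}$$

For nonempty $A$, let $j=\max A$, $A'=A\setminus\{j\}$ and $x=\ln(v_{j-1}/u_{A'})$. Direct computation and concavity of the logarithm give
$$2\nu_{A'}+x=2\sum_{i<j,\ i\notin A}c_i,\qquad 2\nu_{A,j}=\ln(1-q_j+q_je^x)\ge q_jx .$$
Hence $\nu_A\ge q_j\sum_{i<j,\,i\notin A}c_i$. Since $q_j\ge4\theta$ and $c_i\ge q_i/2$, it follows that
$$\omega_A\ge2\sum_{i\le j}q_i\ge8\theta j. \tag{15}$$

*3) The second bound.* The matrix $a_\emptyset a_\emptyset^T-a_Aa_A^T$ has eigenvalues $\pm\sqrt{1-v_0/u_A}$, and its other eigenvalues are zero. Thus
$$\mathbb E\,e^{(\|G_0\|^2-\|Ga_A\|^2)/4}\le(4/3)^{n/2}.$$
By (13), (15) and $\ln(1+y)\le\sqrt y$, for $m\ge n$ we get
$$H(V_m|Y,\mathcal C)\le\sum_{A\ni m}\mathbb E\sqrt{\Gamma_A}\le2^{m-1}(4/3)^{n/2}e^{-4m}\le e^{-3m}.$$

*4) The first bound.* By (15), $\sum_Ae^{-\sqrt n\,\omega_A/3}\le1+\sum_{j\ge1}2^{j-1}e^{-8j/3}\le2$. Also $\frac12(n-y^2)\le\sqrt n(\sqrt n-y)$ for every $y$. Therefore
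$$\mathbb E\ln\sum_A\Gamma_A\le\ln2+\sqrt n\Big(\sqrt n-\mathbb E\min_A\big[\|Ga_A\|+\tfrac23\omega_A\big]\Big). \tag{16}$$

We use Gordon's comparison inequality [13, Lemma 3.1]. Let $z\in\mathbb R$, $\mathbf g\in\mathbb R^n$ and $\mathbf w\in\mathbb R^{m+1}$ be standard Gaussian, independent of each other and of $G$. For unit vectors $a_A$ and real numbers $t_A$, the inequality states that
$$\min_A\big[\|Ga_A\|+z+t_A\big]\quad\text{stochastically dominates}\quad\min_A\big[\|\mathbf g\|-\langle\mathbf w,a_A\rangle+t_A\big].$$
Take expectations and use $\mathbb E\|\mathbf g\|\ge\sqrt{n-1}$. The right side of (16) is then at most
$$1+\ln2+\sqrt n\ \mathbb E\max_A\big[\langle\mathbf w,a_A\rangle-\tfrac23\omega_A\big].$$

Write $w^+=\max\{w,0\}$. We have $\langle\mathbf w,a_A\rangle\le w_0^++\sum_{i\in A}w_i^+\sqrt{r_i}$. By (14) and the inequality of arithmetic and geometric means,
$$w_i^+\sqrt{r_i}\le\tfrac13\omega_{A,i}+\tfrac38q_i(w_i^+)^2 .$$
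Together with (15), this yields
$$\max_A\big[\langle\mathbf w,a_A\rangle-\tfrac23\omega_A\big]\le w_0^++\max_{0\le j\le m}\sum_{i\le j}q_i\Big(\tfrac38(w_i^+)^2-\tfrac23\Big).$$

Now $\mathbb E\,e^{3(w_i^+)^2/8}=\frac32<e^{2/3}$ and $q_i\le1$. By Jensen's inequality, the exponentials of the partial sums form a supermartingale starting at 1. The last maximum therefore exceeds $y$ with probability at most $e^{-y}$, so its mean is at most 1.

Since $\mathbb Ew_0^+<0.4$, the equivocation is at most $1+\ln2+1.4\sqrt n\le2\sqrt n$. ∎

### A.2 The Boundary of the Shaping Region

**Lemma 2.** Fix $n$ and $t>0$. Let $\Lambda_s$ be a lattice and let $X$ take values in $\mathcal V=\mathcal V(\Lambda_s)$. Suppose that $Y=X+Z(1)$ has divergence at most $n$ from $\mu=\mathcal N(0,(P+1)I_n)$. Then
$$H\big(Q_{\Lambda_s}(X+Z(t))\big)\to0\quad\text{as }P\to\infty,$$
uniformly in $X$ and $\Lambda_s$.

*Proof:* Take any sequence of such triples $(P,X,\Lambda_s)$ with $P\to\infty$, and write $Q=Q_{\Lambda_s}(X+Z(t))$. By data processing,
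$$\mathbb P(Y\in B)\le\frac{n+\ln2}{\ln(1/\mu(B))}$$
for every Borel set $B$. So $\mu(B)\to0$ implies $\mathbb P(Y\in B)\to0$.

Let $r$ be the packing radius of $\Lambda_s$. The region $\mathcal V$ lies in a slab of half-width $r$. Hence $Y$ lies in a slab of half-width $r+1$ with probability at least $1/2$. This forces $r\to\infty$.

Let $|\cdot|$ be the norm whose unit ball is the closure of $\mathcal V$, so that $|y|\le\|y\|/r$. If $Q\ne0$, then $|X+Z(t)|\ge1\ge|X|$, and hence
$$\big|\,|Y|-1\,\big|\le|Z(t)|+|Z(1)| .$$
With probability tending to 1, the right side is at most $\zeta=r^{-1/2}$. Since $\mu(s\mathcal V)/s^n$ is nonincreasing in $s$,
$$\mu\{1-\zeta\le|y|\le1+\zeta\}\le\Big(\frac{1+\zeta}{1-\zeta}\Big)^n-1\to0 .$$
Therefore $\mathbb P(Q\ne0)\to0$.

Let $L=\lceil|Q|\rceil$. Since $|Q|\le2+|Z(t)|$, we have $\mathbb EL\le3\,\mathbb P(Q\ne0)+\mathbb E|Z(t)|\to0$, and so $H(L)\to0$. At most $(L+1)^n$ lattice points have norm at most $L$, because their Voronoi regions are disjoint and lie in the closure of $(L+1)\mathcal V$. Hence
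$$H(Q)\le H(L)+n\,\mathbb E\ln(L+1)\to0 .\qquad∎$$
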